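\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ha}{\mathbb H}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Hold}{\operatorname{Hol}_d(\Omega,\Omega)}
\newcommand{\Autd}{\operatorname{Aut}_d(\Omega)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Denjoy-Wolff Property]{The Denjoy-Wolff Property via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benini and Bracci proved that the Denjoy-Wolff Property of a simply connected domain $\Omega\subsetneq\C$ can be tested on parabolic automorphisms, and that it holds exactly when the Riemann maps of $\Omega$ have $H$-limits everywhere. We give a short elementary proof of their theorem in its complete form. A single application of the maximum principle replaces the distance lemma, the Lehto-Virtanen theorem, the Jordan curve theorem and Carath\'eodory's extension theorem.

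The same argument shows that, in an arbitrary simply connected domain $\Omega\subsetneq\C$, the closure of a horosphere meets $\partial\Omega$ precisely in the limit set of a two-sided parabolic orbit.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of the results}

For a point $\sigma$ on the boundary of the unit disc $\D$ and for $R>0$, consider the {\sl horosphere}
\[
E(\sigma,R):=\Big\{z\in\D:\frac{|\sigma-z|^2}{1-|z|^2}<R\Big\}.
\]
Iteration in $\D$ is governed by the following classical result \cite{Denjoy,Wolff1,Wolff2}.

\begin{theorem}[Denjoy-Wolff]\label{Thm:DW}
If a holomorphic map $\phi:\D\to\D$ fixes no point, then there is $\tau\in\partial\D$ such that $\phi^{\circ n}\to\tau$ uniformly on compact sets and $\phi(E(\tau,R))\subseteq E(\tau,R)$ for all $R>0$.
\end{theorem}

Convergence of the iterates need not survive a conformal change of coordinates, since a Riemann map can oscillate near $\tau$. The domains in which it always survives were determined by Benini and Bracci \cite{BB}. The purpose of this note is to simplify their proof. We first recall their terminology.

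Throughout, $\Omega\subsetneq\C$ is a simply connected domain. Closures, boundaries and limits are taken in the Riemann sphere $\C_\infty$, while $\dist$ is the Euclidean distance. We write $\Hold$ for the set of fixed point free holomorphic self-maps of $\Omega$, and $\Autd$ for the set of automorphisms among them. A {\sl (Busemann) horosphere of $\Omega$} is a set $h(E(\sigma,R))$, where $h:\D\to\Omega$ is a Riemann map.

\begin{definition}
A point $p\in\partial\Omega$ is the {\sl Denjoy-Wolff point} of $f\in\Hold$ if $f^{\circ n}\to p$ uniformly on compact subsets of $\Omega$. If each $f\in\Hold$ has such a point, $\Omega$ has the {\sl Denjoy-Wolff Property}.
\end{definition}

\begin{definition}
A map $h:\D\to\C$ has {\sl $H$-limit} $p\in\C_\infty$ at $\sigma\in\partial\D$ if, for each $R>0$, $h(z)\to p$ as $z\to\sigma$ inside $E(\sigma,R)$.
\end{definition}

The result we prove is \cite[Theorem~1.4]{BB}:

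\begin{theorem}[Benini-Bracci]\label{Thm:intro}
For a simply connected domain $\Omega\subsetneq\C$, these four conditions are equivalent:
\begin{enumerate}
\item the Denjoy-Wolff Property holds in $\Omega$;
\item each element of $\Autd$ has a Denjoy-Wolff point;
\item $\overline E\cap\partial\Omega$ is a single point for each horosphere $E$ of $\Omega$;
\item all Riemann maps of $\Omega$ have $H$-limits at all points of $\partial\D$.
\end{enumerate}
When they hold, each prime end of $\Omega$ has exactly one point in its principal part.
\end{theorem}

We obtain it from Theorem~\ref{Thm:main}, the more detailed version given in \cite[Theorem~3.1]{BB}, where only parabolic automorphisms and only one horosphere for each center are needed. Examples in \cite{BB} show that $H$-limits can be replaced neither by non-tangential nor by unrestricted limits. Rawat and Sarkar \cite{RS} have since extended the characterization by horospheres to a large class of multiply connected domains, by localizing the Kobayashi distance.

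The main difficulty is to pass from automorphisms to $H$-limits. In \cite{BB}, the distance lemma for the hyperbolic metric turns the convergence of a parabolic orbit into a limit along half of a horocycle. The Lehto-Virtanen theorem then gives the same limit along a geodesic ray. The two arcs bound a Jordan domain, to which Carath\'eodory's extension theorem is applied, and the construction is repeated for the other half of the horocycle.

Our proof uses none of these results. It rests on the following observation (Lemma~\ref{Lem:key}): {\sl every finite point of $\partial\Omega$ in the closure of a horosphere is already in the closure of the horocycle which bounds it.} If a parabolic automorphism and its inverse have Denjoy-Wolff points $p_+$ and $p_-$, then its invariant horocycles accumulate on $\partial\Omega$ only at these two points. So the corresponding horospheres accumulate on $\partial\Omega$ in a connected subset of $\{p_+,p_-,\infty\}$, that is, in one point. Besides Theorem~\ref{Thm:DW}, the proof of the equivalences needs only the maximum principle and Vitali's theorem for uniformly bounded sequences.

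We keep from \cite{BB} the choice of the translations $w\mapsto w\pm i$ as test maps, and the use of invariant horospheres for the converse. The observation above also has classical roots. It is a special case of Iversen's theorem, according to which the boundary of a cluster set lies in the boundary cluster set (see \cite{CL,Tsuji}). It is close as well to Lindel\"of's theorem on bounded functions with limits along both sides of a sector (see \cite[Chapter~V]{Ti}). We do not invoke either theorem, because univalence allows a direct proof in a few lines, using a Blaschke factor and the usual Phragm\'en-Lindel\"of multiplier. What we contribute is the reduction of Theorem~\ref{Thm:intro} to this computation.

Since Lemma~\ref{Lem:key} assumes no convergence, it also gives information when the Denjoy-Wolff Property fails. Let $h:\D\to\Omega$ be a Riemann map. As usual, $g\in\Autd$ is {\sl parabolic} if the M\"obius map $h^{-1}\circ g\circ h$ has exactly one fixed point on $\partial\D$. In Section~\ref{Sec:limit} we prove:

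\begin{proposition}\label{Prop:limit}
Let $g\in\Autd$ be parabolic, let $\sigma\in\partial\D$ be the fixed point of $h^{-1}\circ g\circ h$, and let $E=h(E(\sigma,R))$ for some $R>0$. Then, for every $z\in\Omega$, the set of accumulation points of $g^{\circ n}(z)$ as $|n|\to\infty$, $n\in\Z$, equals $\overline E\cap\partial\Omega$.
\end{proposition}

\section{Preliminary results}\label{Sec:prelim}

In this section we fix a Riemann map $h:\D\to\Omega$, a point $\sigma\in\partial\D$ and $R>0$.

\subsection{Horospheres and cluster sets}\label{Sub:notation}

Let $\Ha_c:=\{w\in\C:\re w>c\}$ and $\Ha:=\Ha_0$. The Cayley transform $C_\sigma(z)=\frac{\sigma+z}{\sigma-z}$ maps $\D$ onto $\Ha$, sends $\sigma$ to $\infty$, and satisfies $\re C_\sigma(z)=\frac{1-|z|^2}{|\sigma-z|^2}$. Hence it maps $E(\sigma,R)$ onto $\Ha_c$, where $c:=1/R$. We set $F:=h\circ C_\sigma^{-1}:\Ha\to\Omega$ and
\[
E:=h(E(\sigma,R))=F(\Ha_c),\qquad L:=F(c+i\R),\qquad K:=\overline E\cap\partial\Omega .
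\]
We call $L$ the {\sl horocycle} bounding $E$. When the dependence on the data matters, we write $K=K(h,\sigma,R)$.

\begin{lemma}\label{Lem:cluster}
The set $K$ consists of the accumulation points of $F(w)$ as $w\to\infty$ in $\Ha_c$. It is non-empty and connected. Moreover, $K=\{p\}$ if and only if $h(z)\to p$ as $z\to\sigma$ inside $E(\sigma,R)$.
\end{lemma}

\begin{proof}
Since $c>0$ and $F:\Ha\to\Omega$ is a homeomorphism, a sequence $\{w_n\}\subset\Ha_c$ tends to $\infty$ exactly when $\{F(w_n)\}$ accumulates only on $\partial\Omega$. This gives the first assertion and, as $\C_\infty$ is compact, the last one. It also shows that
\[
K=\bigcap_{r>0}\overline{F(\{w\in\Ha_c:|w-c|>r\})},
\]
a decreasing intersection of non-empty compact connected sets.
\end{proof}

\subsection{Horospheres and horocycles}

The next lemma contains all the analysis needed to produce $H$-limits.

\begin{lemma}\label{Lem:key}
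$K\subseteq\overline L\cup\{\infty\}$.
\end{lemma}

\begin{proof}
Let $a\in K\cap\C$. It suffices to prove that
\begin{equation}\label{Eq:key}
\dist(b,L)\le|b-a|\qquad\text{for all } b\in E,
\end{equation}
because we can then let $b\to a$.

Write $b=F(v)$ with $v\in\Ha_c$, and let $v^*:=2c-\overline v$ be the reflection of $v$ in the line $\re w=c$. Consider
\[
\Phi(w):=\frac{w-v}{w-v^*}\cdot\frac1{F(w)-b},\qquad \re w\ge c .
\]
As $F$ is univalent, $F-b$ vanishes only at $v$, to first order, and it is bounded away from zero outside any neighborhood of $v$. Thus $d:=\dist(b,L)$ is positive, and $\Phi$ is holomorphic and bounded. On the line $\re w=c$ the first factor has modulus one, so $|\Phi|\le1/d$ there.

For $\epsilon>0$, the function $\Phi(w)/(1+\epsilon w)$ obeys the same bound on that line and tends to $0$ at $\infty$. By the maximum principle, its modulus is at most $1/d$ in $\Ha_c$. Letting $\epsilon\to0$, we get $|\Phi|\le1/d$ in $\Ha_c$.

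By Lemma~\ref{Lem:cluster}, there are $w_n\in\Ha_c$ with $w_n\to\infty$ and $F(w_n)\to a$. Then $\Phi(w_n)\to1/(a-b)$. Hence $1/|a-b|\le1/d$, which is \eqref{Eq:key}.
\end{proof}

\section{General statement and proof of Theorem~\ref{Thm:intro}}\label{Sec:proof}

\begin{theorem}\label{Thm:main}
For a simply connected domain $\Omega\subsetneq\C$, these seven conditions are equivalent:
\begin{enumerate}
\item the Denjoy-Wolff Property holds in $\Omega$;
\item each element of $\Autd$ has a Denjoy-Wolff point;
\item each parabolic element of $\Autd$ has a Denjoy-Wolff point;
\item for each Riemann map $h$ and each $\sigma\in\partial\D$, there is $p\in\partial\Omega$ such that $K(h,\sigma,R)=\{p\}$ for all $R>0$;
\item there is a Riemann map $h$ such that, for each $\sigma\in\partial\D$, the set $K(h,\sigma,R)$ is a single point for some $R>0$;
\item all Riemann maps of $\Omega$ have $H$-limits at all points of $\partial\D$;
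\item some Riemann map of $\Omega$ has $H$-limits at all points of $\partial\D$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{BB}, conditions (4) and (5) are phrased in terms of geodesic rays $\gamma$ and the sublevel sets $E_\Omega(\gamma,M)$ of their Busemann functions. The difference is one of notation. The rays issuing from $h(0)$ are the curves $\gamma(r)=h(r\sigma)$, and for them $E_\Omega(\gamma,M)=h(E(\sigma,e^{2M}))$; see \cite[Proposition~1.4.2]{BCD}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ and $(6)\Rightarrow(7)$ are obvious, while $(4)\Rightarrow(6)$ and $(7)\Rightarrow(5)$ are contained in Lemma~\ref{Lem:cluster}. Two more implications close the cycle.

\smallskip
$(3)\Rightarrow(4)$. Fix $h,\sigma,R$ and use the notation of Subsection~\ref{Sub:notation}. Define $g:\Omega\to\Omega$ by $g(F(w)):=F(w+i)$. Both $g$ and $g^{-1}$ are parabolic automorphisms, so they have Denjoy-Wolff points $p_+$ and $p_-$, which do not depend on $R$. Now
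\[
L=\bigcup_{n\in\Z}g^{\circ n}(I),\qquad\text{where } I:=F([c,c+i]).
\]
Since $I$ is compact, $g^{\circ n}\to p_\pm$ uniformly on $I$ as $n\to\pm\infty$. Therefore $\overline L\cap\partial\Omega=\{p_+,p_-\}$. From $L\subset\overline E$ and Lemma~\ref{Lem:key} we obtain
\[
p_+\in K\subseteq\{p_+,p_-,\infty\}.
\]
As $K$ is connected, $K=\{p_+\}$.

\smallskip
$(5)\Rightarrow(1)$. Let $h$ be as in (5) and let $f\in\Hold$. Let $\tau$ be the point given by Theorem~\ref{Thm:DW} for $h^{-1}\circ f\circ h$, so that $f$ maps each $E_R:=h(E(\tau,R))$ into itself. Choose $R_0$ and $p$ with $K(h,\tau,R_0)=\{p\}$. By Theorem~\ref{Thm:DW} and Lemma~\ref{Lem:cluster}, $f^{\circ n}\to p$ pointwise on $E_{R_0}$.

Given $R>R_0$, pick $b\in\Omega\setminus\overline{E_R}$. The holomorphic functions $1/(f^{\circ n}-b)$ are uniformly bounded on $E_R$. On the open subset $E_{R_0}$ they converge to the constant $1/(p-b)$, read as $0$ if $p=\infty$. By Vitali's theorem, they converge to this constant uniformly on compact subsets of $E_R$. Every compact subset of $\Omega$ lies in some $E_R$, so $p$ is the Denjoy-Wolff point of $f$.
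\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:intro}]
Conditions (1), (2) and (4) appear in Theorem~\ref{Thm:main}. Condition (3) follows from Theorem~\ref{Thm:main}(4) and implies Theorem~\ref{Thm:main}(5). So the four conditions are equivalent.

For the last assertion, recall that a prime end is represented by null chains $(C_n)$ of crosscuts, whose spherical diameters tend to $0$. Its principal part is the set of points to which some representing null chain converges. Given a Riemann map $h$, the prime end corresponds to a point $\sigma\in\partial\D$ such that, for every representing null chain, the crosscuts $h^{-1}(C_n)$ shrink to $\sigma$ and eventually separate $0$ from $\sigma$ (see \cite[Section~2.4]{Po} or \cite[Chapter~4]{BCD}). Hence, for large $n$, $C_n$ contains a point $h(r_n\sigma)$, with $r_n\to1^-$. Since $r_n\sigma\in E(\sigma,2)$, these points tend to the $H$-limit $p$ of $h$ at $\sigma$. Thus every representing null chain converges to $p$, and the principal part is $\{p\}$.
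\end{proof}

\section{Limit sets of parabolic automorphisms}\label{Sec:limit}

This section is not needed for Theorem~\ref{Thm:intro}.

\begin{proof}[Proof of Proposition~\ref{Prop:limit}]
In the notation of Subsection~\ref{Sub:notation}, $g(F(w))=F(w+it)$ for some real $t\ne0$. Let $\Lambda(z)$ be the set of accumulation points of $g^{\circ n}(z)$ as $|n|\to\infty$. It is a non-empty closed subset of $\partial\Omega$.

We claim that if $|n_k|\to\infty$, the points $z_k$ stay in a compact set $Q\subset\Omega$, and $g^{\circ n_k}(z_k)\to a$, then $a\in\Lambda(z)$ for all $z\in\Omega$. Take $c'>0$ so small that the $g$-invariant horosphere $E':=F(\Ha_{c'})$ contains $Q\cup\{z\}$, and pick $b\in\Omega\setminus\overline{E'}$. The functions $1/(g^{\circ n_k}-b)$ are uniformly bounded on $E'$. So a subsequence of $\{g^{\circ n_k}\}$ converges, uniformly on compact sets, to a holomorphic map $E'\to\C_\infty$. This map takes values in $\partial\Omega$, which has empty interior. It is therefore constant, and the constant is $a$. The claim follows.

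By the claim, $\Lambda:=\Lambda(z)$ does not depend on $z$, and taking $z\in E$ gives $\Lambda\subseteq K$. The claim with $Q=F([c,c+it])$ gives $\overline L\cap\partial\Omega\subseteq\Lambda$. Hence, by Lemma~\ref{Lem:key},
\[
K\setminus\{\infty\}\subseteq\Lambda\subseteq K .
\]
If $\Lambda\ne K$, then $K$ is the disjoint union of the non-empty closed sets $\Lambda$ and $\{\infty\}$. This is impossible, because $K$ is connected.
\end{proof}

\end{document}
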